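# Brownian Motion of the Strip in Low-Temperature Kawasaki Dynamics: Macroscopic Number of Particles in Arbitrarily Large Volumes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Kawasaki dynamics of the Ising lattice gas on a $K\times L$ torus, with a positive density of particles forming a strip. For a fixed torus, Kim proved that the strip tunnels among its translates on the time scale $e^{4\beta}$ as $\beta\to\infty$, and predicted a Brownian limit when the torus grows. We prove this prediction with no condition relating $L$ to $\beta$ and no divisibility condition on the number of particles. The time scale is found in closed form, leading constant included. As the volume grows, its exponential factor changes from $e^{4\beta}$ to $e^{2\beta}$. The flat strips cease to carry the process at the sharp threshold $L\sim\frac18\beta e^{\beta/2}$, and the Brownian limit persists beyond it.

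## 1. Introduction

A lattice system at low temperature stays for long periods near a few stable configurations and rarely passes between them. These passages can be studied by the pathwise approach [OV], by potential theory [BdH], or through resolvent equations [LMS]. With the last method, Kim [K1, K2] proved that a Metropolis dynamics on a fixed finite space has a hierarchy of time scales, on each of which it converges to a Markov chain.

The application in [K1] is the Kawasaki dynamics on a fixed $K\times L$ torus with $K>L$, where the number $N$ of particles is a multiple of $L$ and $L^2/4<N<KL/2$. The ground states are flat strips. At the terminal level of the hierarchy, on the time scale $e^{4\beta}$, the strip performs a Markov chain whose rates are expressed through hitting probabilities on the saddle structure. It is proposed in [K1, Section 1] that the limit should be a one-dimensional Brownian motion if $L\to\infty$ together with $\beta$.

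The closest earlier result concerns a square droplet of $n^2$ particles. Beltrán and Landim [BL] treated a fixed torus, and Gois and Landim [GL] proved a Brownian limit on a growing one. The method of [GL] discards jumps of small rate, so the volume must be small in terms of $\beta$; already the bounds on the time scale assume $n^4L^2e^{-\beta}\to0$. That time scale is defined implicitly and is located only up to polynomial factors. At fixed temperature, diffusion of the droplet is discussed heuristically in [FMM].

In this article we extend the terminal-level theorem of [K1] to all growing volumes, including $L$ superexponential in $\beta$. The torus may have any aspect ratio and the density any value in $(0,1)$.

The time scale has a simple interpretation. To shift the strip by one column, $L$ particles must be carried from one side to the other. They travel as isolated particles outside the strip or as isolated vacancies inside it, and these two conductors act in parallel. The motion is further delayed by the time spent in configurations with a straight side, as for diffusion in a periodic potential [LJ].

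In large volumes both phases contain many defects, so the energy landscape cannot be enumerated. We prove instead matching upper and lower bounds on the Dirichlet form, in the spirit of Mosco convergence [M]. No mixing estimate for the Kawasaki dynamics is needed.

The main difficulty is the lower bound, which requires a way of growing an interface that preserves the Gibbs measure up to superpolynomially small errors. We start from Künsch's irreversible spin-flip dynamics [Kü] (see also [G]), whose restriction to height functions is of Gates–Westcott type [GW]. We confine its current to one interface, using the birth-and-death dynamics of contours from [FFG] to build a corrector. We then pair the currents of the two interfaces so that the number of particles is conserved.

The article is organized as follows. Section 2 states the results. Section 3 reduces them to three propositions and proves the upper bound. The equilibrium estimates and the lower bound are proved in Section 4 for small volumes and in Sections 5 and 6 for large volumes.

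## 2. Kawasaki Dynamics in Growing Volumes

### Ising gas model and Kawasaki dynamics

Let $\Lambda=\mathbb T_K\times\mathbb T_L$, and let $\Omega_m\subset\{0,1\}^\Lambda$ be the set of configurations with $m$ particles. Denote by $\mathbb I(\eta)$ the number of nearest-neighbor bonds $\{x,y\}$ with $\eta(x)\ne\eta(y)$. On $\Omega_N$, the Hamiltonian $\mathbb H(\eta)=-\sum_{\{x,y\}}\eta(x)\eta(y)$ equals $\frac12\mathbb I(\eta)-2N$.

In the Kawasaki dynamics $\{\eta(t)\}_{t\ge0}$ on $\Omega_N$, a particle jumps to a vacant neighboring site at rate $e^{-\beta\max\{\Delta\mathbb H,0\}}$. We write $\mathcal L$ for the generator and put
$$w=e^{-\beta/2},\qquad \lambda=Lw,\qquad \rho=\frac N{KL}.$$
Fix $\kappa\in(0,\frac12)$. All limits are taken along an arbitrary sequence of parameters $(\beta,K,L,N)$ such that
$$\beta\to\infty,\qquad L\to\infty,\qquad \kappa\le K/L\le\kappa^{-1},\qquad \kappa\le\rho\le1-\kappa. \tag{2.1}$$

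### Strip phase

Regard each site as a unit square, whose sides and corners we call *edges* and *vertices*. The *contours* of $\eta$ are the connected components of the set of edges separating an occupied site from a vacant one. Thus distinct contours are *disjoint*, meaning that they share no vertex. We write $|c|$ for the number of edges of a contour $c$.

Let $\delta=\kappa^2/100$. A *bubble* is a contour with at most $\sqrt L$ edges. An *interface* is a contour with at most $(1+\delta)L$ edges that has an odd number of vertical edges in each row.

Let $\Sigma$ be the set of configurations that have exactly two interfaces, whose horizontal projections are at distance at least $\delta L$, and whose other contours are bubbles. The right and left sides of the occupied strip are denoted by $\gamma^+$ and $\gamma^-$. Put $\Sigma_m=\Sigma\cap\Omega_m$ and
$$\mu(\eta)=Z^{-1}w^{\mathbb I(\eta)-2L}\quad\text{for all }\eta\in\{0,1\}^\Lambda,\qquad Z=\sum_{\eta\in\Sigma_N}w^{\mathbb I(\eta)-2L}.$$
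The restriction $\nu$ of $\mu$ to $\Sigma_N$ is the Gibbs measure conditioned on the strip phase. If $L$ divides $N$, let $\mathcal S\subset\Sigma_N$ be the set of the $K$ flat vertical strips. These are the ground states of [K1].

The position of the strip is the circular center of mass
$$X(\eta)=\frac1{2\pi}\arg\sum_{x\in\Lambda}\eta(x)e^{2\pi ix_1/K}\in\mathbb T=\mathbb R/\mathbb Z, \tag{2.2}$$
with $X=0$ if the sum vanishes.

### Main results

Define
$$\mathfrak b=\sum_{n\ge1}\frac{\lambda^{2n}}{(n!)^2},\qquad \mathfrak p=1+\frac2{\mathfrak b}+\frac{L}{\mathfrak b^2}\mathbf 1\{L\mid N\},\qquad \theta=\mathfrak p\,\rho(1-\rho)K^3L\,e^{2\beta}. \tag{2.3}$$

**Theorem 2.1 (Brownian motion of the strip).** *Assume (2.1). Start the dynamics from $\nu$, or from any law with uniformly bounded density with respect to $\nu$. Then*
$$\{X(\eta(\theta t))-X(\eta(0))\}_{t\ge0}$$
*converges in law, in the Skorokhod topology, to $\{\sqrt2B_t \bmod 1\}_{t\ge0}$, where $B$ is a standard Brownian motion.*

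The second theorem determines how far the description by tunneling between flat strips extends.

**Theorem 2.2 (Threshold for the flat strips).** *Assume (2.1) and $L\mid N$.*

1. *We have $\nu(\mathcal S)=L/(L+\mathfrak b^2)+o(1)$. In particular, for each $\epsilon>0$, $\nu(\mathcal S)\to1$ if $L\le(\frac18-\epsilon)\beta e^{\beta/2}$, and $\nu(\mathcal S)\to0$ if $L\ge(\frac18+\epsilon)\beta e^{\beta/2}$.*
2. *If $\mathfrak b^2=O(L)$, the conclusion of Theorem 2.1 holds for the process started from any $\sigma\in\mathcal S$.*
3. *If $\mathfrak b^2=o(L)$, then $\mathbb E_\sigma\int_0^T\mathbf 1\{\eta(\theta t)\notin\mathcal S\}\,dt\to0$ for all $T>0$ and $\sigma\in\mathcal S$.*

**Remark 2.3.** Formula (2.3) interpolates between the following cases.

| Range | $\theta/(\rho(1-\rho)K^3)$ to leading order |
|---|---|
| $L\ll e^{\beta/2}$ and $L\mid N$ | $L^{-2}e^{4\beta}$ |
| $L\ll e^{\beta/2}$ and $L\nmid N$ | $2L^{-1}e^{3\beta}$ |
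| $L\gg\beta e^{\beta/2}$ | $L\,e^{2\beta}$ |

The first line is the time scale of [K1], now with its prefactor.

**Remark 2.4.** We do not assume $K>L$ or $N>L^2/4$, so the results also cover strips that are only metastable. Two questions are not settled here. We need $\beta\to\infty$, although arbitrarily slowly. Above the threshold of Theorem 2.2 we start from equilibrium in the strip phase, and not from a flat strip.

## 3. Reduction to Estimates on the Dirichlet Form

### 3.1. Three propositions

All estimates hold far enough along the sequence (2.1). A quantity is *negligible* if it is $O((w/L)^M)$ for every $M$. It stays negligible when multiplied by powers of $L$, $w^{-1}$ and $\theta$. Passing to subsequences, we may assume that either $L\le w^{-5/4}$ throughout (*small volumes*) or $L>w^{-5/4}$ throughout (*large volumes*).

Every contour has an Eulerian circuit, so at most $4^n$ contours with $n$ edges pass through a given vertex. A bubble $c$ is the boundary of a set $\operatorname{int}c$ of at most $|c|^2$ sites. Flipping these sites *erases* $c$.

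Let $\Sigma_m^{\rm r}$ be the set of configurations in $\Sigma_m$ in which neither interface is straight.

**Proposition 3.1 (Equilibrium).** *There is a set $\Sigma^\circ\subset\Sigma$ of regular configurations such that, with $\Sigma_m^\circ=\Sigma^\circ\cap\Omega_m$, the following hold uniformly in $|m-N|\le L$.*

1. *$\mu(\Sigma_m\setminus\Sigma^\circ)$ is negligible.*
2. *If $\eta\in\Sigma_m^\circ$, its interfaces have $L+o(L)$ edges. The sum of $|c|^2$ over its bubbles is $o(L^2)$, and is $o(L)$ if an interface is straight. Changing $\eta$ at one site or at two adjacent sites gives an element of $\Sigma$.*
3. *$\mu(\Sigma_m^{\rm r})\le(1+o(1))/\mathfrak p$.*
4. *If $L\mid N$, then $\nu(\mathcal S)=L/(L+\mathfrak b^2)+o(1)$.*

By (2), a configuration in $\Sigma_m^\circ$ differs from a flat strip at $o(L^2)$ sites. So the sum in (2.2) has modulus $(\pi^{-1}\sin\pi\rho+o(1))KL$, and $\gamma^\pm$ lies within $o(L)$ of the abscissa $K(X\pm\rho/2)$. Writing $\eta+x$ and $\eta-x$ for the addition and removal of a particle at $x$, we get
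$$X(\eta-x)=X(\eta)\mp\frac{1+o(1)}{2KL}\qquad\text{if }\operatorname{dist}(x,\gamma^\pm)=o(L). \tag{3.1}$$
By translation invariance, $X$ is asymptotically uniform under $\nu$.

The measure $\mu$ is reversible on $\Omega_N$, although its total mass there may be large. The Dirichlet form is
$$\mathscr D(G)=\sum_{\{\eta,\xi\}}\min\{\mu(\eta),\mu(\xi)\}\,(G(\xi)-G(\eta))^2,$$
summed over unordered pairs in $\Omega_N$ that differ by one jump.

**Proposition 3.2 (Upper bound).** *For $f\in C^\infty(\mathbb T)$ there are functions $F$ on $\Omega_N$, vanishing outside $\Sigma_N^\circ$, such that $\sup_{\Sigma_N^\circ}|F-f(X)|\to0$ and $\theta\mathscr D(F)\le\|f'\|_2^2+o(1)$.*

**Proposition 3.3 (Lower bound).** *If $\|G\|_\infty$ and $\theta\mathscr D(G)$ stay bounded, then for every $\varphi\in C^\infty(\mathbb T)$,*
$$\nu(G\varphi'(X))^2\le\|\varphi\|_2^2\,\theta\mathscr D(G)+o(1).$$

### 3.2. Proof of Theorems 2.1 and 2.2

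*Proof of Theorem 2.1.* Fix $f\in C^\infty(\mathbb T)$ and take $F$ from Proposition 3.2. Put $h=f-f''$, and let $U$ solve
$$(1-\theta\mathcal L)U=h(X)\mathbf 1_{\Sigma_N^\circ}.$$
Write $\mathcal E(G)=\sum_{\Omega_N}\mu G^2+\theta\mathscr D(G)$. Then $|U|\le\|h\|_\infty$, and $\mathcal E(U)=\nu(Uh(X))+o(1)$ is bounded.

Along a subsequence, there is a bounded function $u$ on $\mathbb T$ with $\nu(U\varphi(X))\to\int u\varphi$ for all continuous $\varphi$. Proposition 3.3 and the Cauchy–Schwarz inequality show that $u\in H^1(\mathbb T)$ and
$$\|u\|_{H^1}^2\le\lim\mathcal E(U)=\int uh=\langle u,f\rangle_{H^1}.$$
Hence $\lim\mathcal E(U)\le\|f\|_{H^1}^2$. Since $\int fh=\|f\|_{H^1}^2$, it follows that
$$\mathcal E(U-F)=\mathcal E(U)-2\nu(Fh(X))+\mathcal E(F)\to0.$$

We next use the maximal inequality of [KV], recalling its proof because $\mu$ is not normalized. Let $\tau$ be the hitting time of $\{|G|\ge\epsilon\}$ by $\eta(\theta\,\cdot)$. The function $p(\eta)=\mathbb E_\eta e^{-\tau}$ minimizes $\mathcal E$ among functions equal to $1$ on that set. Therefore
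$$\mathbb P_\nu[\tau\le T]\le e^T\nu(p)\le e^T\mathcal E(p)^{1/2}\le e^T\epsilon^{-1}\mathcal E(G)^{1/2}.$$

By Proposition 3.1(2) and the invariance of $\mu$, the expected number of jumps out of $\Sigma_N^\circ$ before time $\theta T$ is at most $2KL\theta T\mu(\Sigma_N\setminus\Sigma^\circ)$. This is negligible, so the process stays in $\Sigma_N^\circ$ with probability tending to one. Taking $G=U-F$ gives
$$\sup_{t\le T}|U(\eta(\theta t))-f(X(\eta(\theta t)))|\to0\quad\text{in probability}. \tag{3.2}$$
The same holds for initial laws bounded by $C\nu$.

The process $U(\eta(\theta t))-\int_0^t\theta\mathcal LU(\eta(\theta s))\,ds$ is a martingale. Its integrand is bounded and equals $U-h(X)$ on $\Sigma_N^\circ$. Uniform approximation of each $f(X)$ by a martingale plus a bounded drift implies tightness [EK, Theorems 3.9.1 and 3.9.4]. By (3.2), every limit point solves the martingale problem for $f\mapsto f''$ on $\mathbb T$. This identifies its increments. ∎

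*Proof of Theorem 2.2.* The formula in (1) is Proposition 3.1(4). The threshold follows from $L=\lambda e^{\beta/2}$, since $\mathfrak b\le2$ for $\lambda\le1$ and $\mathfrak b^2\asymp e^{4\lambda}/\lambda$ for $\lambda\ge1$.

If $\mathfrak b^2=O(L)$, the uniform law on $\mathcal S$ has bounded density with respect to $\nu$. Translation invariance then gives (2). It also gives (3), because
$$\mathbb P_\nu[\eta(\theta t)\notin\mathcal S]\le\mathbb P_\nu[\eta(\theta t)\notin\Sigma_N]+\mu(\Sigma_N\setminus\mathcal S).\qquad∎$$

### 3.3. Proof of Proposition 3.2

Fix a large integer $M$. Smooth functions that are constant near each point of $M^{-1}\mathbb Z$ are dense in $H^1(\mathbb T)$. By a diagonal argument, it suffices to treat such an $f$ and to allow an extra factor $1+C/M$ in the bound.

The points of $M^{-1}\mathbb Z$ divide $\mathbb T$ into arcs. For an arc with midpoint $a$, define $\chi$ on the columns as follows. It equals $1$ within $K/M$ of $K(a+\rho/2)$, equals $0$ within $K/M$ of $K(a-\rho/2)$, and is affine on the two remaining intervals. Put
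$$S(\eta)=s_0+\sum_x\chi(x_1)\eta(x).$$
Choose $s_0$ so that $S=kL$ for a flat strip whose sides lie in the two plateaux of $\chi$ and whose right side has abscissa $k$.

Let $\eta\in\Sigma_N^\circ$ have $X(\eta)$ in this arc. Then $S/(KL)=X+\rho/2+o(1)$. If one interface of $\eta$ is straight, Proposition 3.1(2) shows that $S$ is within $o(L)$ of $L\mathbb Z\cup(N+L\mathbb Z)$. Choose a $(1+C/M)$-Lipschitz function $\tau$ with $|\tau(s)-s|\le L$ that is locally constant on the $(L/M)$-neighborhood of this set. Define
$$F(\eta)=f\Big(\frac{\tau(S(\eta))}{KL}-\frac\rho2\Big).$$

Jumps out of $\Sigma_N^\circ$ contribute negligibly to $\mathscr D(F)$. A jump inside $\Sigma_N^\circ$ that takes $X$ to another arc does not change $F$. Any other jump changes $F$ only if neither interface is straight and it uses a bond $e$ with $\nabla_e\chi\ne0$. Such a bond is far from the interfaces, so it crosses a bubble. Up to a negligible term,
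$$\mathscr D(F)\le\frac{1+C/M}{2(KL)^2}\sum_{\eta\in\Sigma_N^\circ\cap\Sigma_N^{\rm r}}\mu(\eta)\,(f'(X)^2+o(1))\sum_{c\text{ bubble of }\eta}\ \sum_{e\text{ crossing }c}(\nabla_e\chi)^2 .$$

Erasing $c$ gives $\zeta\in\Sigma_m^{\rm r}$ with $|m-N|\le|c|^2$ and $\mu(\eta)=w^{|c|}\mu(\zeta)$. By Proposition 3.1(3), bubbles with $|c|\ge6$ contribute $O(w^6/\mathfrak p)$ to the sum.

If $|c|=4$, then either $\eta=\zeta+x$ with $\zeta\in\Sigma^{\rm r}_{N-1}$, or $\eta=\zeta-x$ with $\zeta\in\Sigma^{\rm r}_{N+1}$. Two horizontal bonds cross $c$. In the first case, all but $o(L^2)$ of the possible sites $x$ lie outside the strip, so the sum over $x$ and $e$ is at most $(2+C/M)L/((1-\rho)K)$. In the second case it is at most $(2+C/M)L/(\rho K)$. Proposition 3.1(3) and translation invariance give
$$\mathscr D(F)\le\Big(1+\frac CM\Big)\frac{w^4}{\mathfrak p\,(KL)^2}\,\frac{L}{\rho(1-\rho)K}\,(\|f'\|_2^2+o(1))=\Big(1+\frac CM\Big)\frac{\|f'\|_2^2+o(1)}\theta.\qquad∎$$

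### 3.4. Two tools

**Moving one particle.** Fix $G$ as in Proposition 3.3. For $\zeta\in\Omega_{N-1}$ and a vacant site $x$, put $\psi(x)=G(\zeta+x)$. Define
$$D_\zeta=\sum_{\{x,y\}}a_{xy}(\psi(x)-\psi(y))^2,$$
summed over bonds with both ends vacant. Here $a_{xy}=w^{-2}$ if both ends have an occupied neighbor, and $a_{xy}=1$ otherwise. Call such a bond *free* if neither end has an occupied neighbor, and let $D_\zeta^1$ be the sum over free bonds only.

Adding a particle with $k$ occupied neighbors changes $\mathbb I$ by $4-2k$. Hence
$$w^4\sum_\zeta\mu(\zeta)D_\zeta\le\mathscr D(G). \tag{3.3}$$
The quantity $\mathscr D_1(G)=w^4\sum_\zeta\mu(\zeta)D_\zeta^1$ is the part of $\mathscr D(G)$ due to particles that are isolated before and after their jump. Define $\mathscr D_0$ in the same way for vacancies. These are different jumps, so $\mathscr D_0+\mathscr D_1\le\mathscr D$.

For Proposition 3.3 it suffices to prove
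$$|\nu(G\varphi'(X))|\le\|\varphi\|_2\,\big(\theta\mathscr D_1(G)/\rho\big)^{1/2}+o(1). \tag{3.4}$$
Indeed, exchanging particles and vacancies preserves (2.1) and $\theta$, and shifts $X$ by $\frac12$. It therefore gives (3.4) with $\mathscr D_0$ and $1-\rho$. Squaring the two inequalities and adding them with weights $\rho$ and $1-\rho$ gives Proposition 3.3.

The resistance of the region outside the strip will appear as
$$\mathfrak r=\frac{KL-N+1}{L^2}=(1+o(1))\frac{(1-\rho)K}L .$$

**Pieces of an interface.** A row is *simple* for an interface $\gamma$ if it contains exactly one vertical edge of $\gamma$. Cutting $\gamma$ at the midpoints of these edges divides it into *pieces*. A piece has two points of odd degree and is connected, so it is a trail.

A piece of height $t$ and length $t+e$ has *excess* $e\ge2(t-1)$. Up to translation there are at most $C^e$ pieces of excess $e$. The two pieces of excess $1$ are the *kinks*, with horizontal displacement $\pm1$. Those of excess $2$ have displacement $\pm2$. Up to horizontal translation, $\gamma$ is determined by the shapes and starting rows of its pieces of positive excess, and the excesses add up to $|\gamma|-L$.

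## 4. Small Volumes

In this section $L\le w^{-5/4}$. Thus $\lambda\le L^{1/5}$ and $Lw^2\to0$. Put $z=\mathfrak b/L$, and note that $z\ge Lw^2$.

### 4.1. Proof of Proposition 3.1

The *area* $A(\gamma)\in\mathbb Z/KL\mathbb Z$ of an interface is the sum, over rows, of the alternating sum of the abscissae of its vertical edges. A horizontal unit translation adds $L$ to it.

**Lemma 4.1.** *Uniformly in $A$, the sum of $w^{|\gamma|-L}$ over the non-straight interfaces of area $A$ is at most $(1+o(1))z$.*

*Proof.* Modulo $L$, the area is $-\sum_is_iy_i$ plus a constant determined by the shapes of the pieces, where $s_i$ and $y_i$ are their displacements and starting rows. For an upper bound, let the rows $y_i$ vary independently. If there is at least one kink, exactly a fraction $1/L$ of the choices gives the required residue.

Interfaces whose only nontrivial pieces are kinks therefore contribute at most $\mathfrak b/L=z$.

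Nonempty collections of other pieces have total weight $O(Lw^2)$. Given such a collection, the difference $n_+-n_-$ between the numbers of kinks of the two signs is fixed. By the Cauchy–Schwarz inequality, the sum of $\lambda^{n_++n_-}/(n_+!\,n_-!)$ over $(n_+,n_-)\ne(0,0)$ with this difference is at most
$$\sqrt{\mathfrak b(1+\mathfrak b)}\le\mathfrak b(1+\lambda^{-1}).$$
So interfaces with pieces of both kinds contribute $O(Lw^2+w)z=o(z)$.

A non-straight interface without kinks has either a single nontrivial piece, of displacement zero, or at least two nontrivial pieces. These contribute $O(Lw^3+L^2w^4)=o(z)$. ∎

Modulo $KL$, the number of particles in an element of $\Sigma$ is $A(\gamma^+)-A(\gamma^-)+\sum_c\pm|\operatorname{int}c|$. Nonempty families of bubbles with arbitrary signs have total weight $O(L^2w^4)$, which is both $o(1)$ and $o(z)$. Fixing the signed family and summing over the interfaces, we get, for all $m$,
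$$Z\mu(\Sigma_m^{\rm r})\le(1+o(1))KLz^2, \tag{4.1}$$
and also
$$Z\le(1+o(1))K\big(\mathbf 1\{L\mid N\}+2z+Lz^2\big)=(1+o(1))KLz^2\mathfrak p. \tag{4.2}$$

For the matching lower bound we label the kinks. A *marked profile of order $n$*, where $0\le n\le L^{1/4}$, consists of marks $u_1,\dots,u_n,v_1,\dots,v_n\in\mathbb T_L$ and a function $h:\mathbb T_L\to\mathbb Z$ with
$$h(y)-h(y-1)=\#\{i:u_i=y\}-\#\{i:v_i=y\}.$$
Its weight is $w^{2n}/(n!)^2$. It is determined by its marks and its area $\sum_yh(y)$, which may be any integer congruent to $\sum_i(v_i-u_i)$ modulo $L$. So for $n\ge1$, the marked profiles of order $n$ and any given area have total weight
$$z_n=\frac{\lambda^{2n}}{L(n!)^2},\qquad\text{and}\qquad\sum_{1\le n\le L^{1/4}}z_n=(1+o(1))z .$$
Replacing $v_i$ by $v_i+1$, while raising $h$ by one in row $v_i$, is a bijection between the marked profiles of order $n$ and areas $A$ and $A+1$.

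A *marked configuration* with $m\in\{N-1,N\}$ particles is a pair of marked profiles $h^+,h^-$ with areas $A$ and $m-A$. Its weight is the product of their weights. It represents the occupied set $\{x:-h^-(x_2)\le x_1<h^+(x_2)\}$. Its *level* $A$ is taken modulo $KL$, and
$$X=x_A+o(1),\qquad\text{where }x_A=\frac A{KL}-\frac\rho2.$$

For an increment $k$ in one row, $\sum_{p-q=k}w^{p+q}/(p!\,q!)\le w^{|k|}e^{w^2}$. Consequently,
$$\text{the marked configurations representing }\eta\text{ have total weight at most }e^{2Lw^2}Z\mu(\eta). \tag{4.3}$$
The marked configurations with $N$ particles have total weight $(1+o(1))KLz^2\mathfrak p$. Comparing with (4.2) gives
$$Z=(1+o(1))KLz^2\mathfrak p. \tag{4.4}$$
It also shows that $\nu$ is within $o(1)$, in total variation, of the law of a marked configuration drawn according to its weight.

Now (4.1) and (4.4) give Proposition 3.1(3). Part (4) follows from $\nu(\mathcal S)=K/Z$ and $2\mathfrak b\le L^{-1/2}(L+\mathfrak b^2)$.

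Define $\Sigma^\circ=\{\eta\in\Sigma:\mathbb I(\eta)\le2L+L^{1/3}\}$, which satisfies part (2). Put $\tilde w=w^{15/16}\le L^{-3/4}$. Summing over pieces and bubbles gives
$$\sum_{\eta\in\Sigma}\tilde w^{\mathbb I(\eta)-2L}\le K^2e^{CL\tilde w+CL^2\tilde w^4}\le K^2e^{CL^{1/4}}.$$
Thus $\mu(\Sigma\setminus\Sigma^\circ)\le Z^{-1}K^2e^{CL^{1/4}}w^{L^{1/3}/16}$, which is negligible. This proves part (1). ∎

### 4.2. Transport between the interfaces

Let $\zeta$ be a marked configuration with $N-1$ particles. Let $s^+(y)$ and $s^-(y)$ be the vacant sites of row $y$ next to the strip, on its right and on its left. Suppose that $h^+$ has order $n\ge1$, and put $\Psi(y)=\psi(s^+(y))$.

Any two of the sites $s^+(y)$ are joined by a vacant path along the interface, with at most $L$ bonds of weight $w^{-2}$ and at most $4n$ other bonds. Hence
$$(\Psi(y)-\Psi(y'))^2\le(Lw^2+4n)D_\zeta\le5nD_\zeta. \tag{4.5}$$
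The next lemma shows that a current entering at the marks can be spread over the whole interface at vanishing cost.

**Lemma 4.2.** *We have*
$$\Big(\frac1n\sum_i\Psi(v_i)-\frac1L\sum_y\Psi(y)\Big)^2\le\epsilon^+D_\zeta,$$
*where $\epsilon^+\le5n$ depends only on the marks of $h^+$. If these marks are independent and uniform, the mean of $\epsilon^+$ is $O(1/\log L)$, uniformly in $n$.*

*Proof.* Let $d=\lfloor L^{1/8}\rfloor$. The probability that two marks are within distance $2d$ is at most $Cn^2d/L$. On this event we use (4.5), which contributes $O(L^{-1/8})$ to the mean.

Suppose now that the marks are separated. The difference to be estimated equals
$$\sum_{y=1}^{L-1}j(y)(\Psi(y)-\Psi(y-1)),\qquad j(y)=\frac{\#\{i:v_i\ge y\}}n-\frac{L-y}L.$$
The unmarked rows contribute at most $(Lw^2D_\zeta)^{1/2}$.

Let $y$ be a mark. For $1\le i\le d$, join $s^+(y-i)$ to $s^+(y+i-1)$ by going right to the column $\max\{h^+(y-1),h^+(y)\}+i$, then up, then left. These paths have no common bond, and the $i$-th has length at most $Ci$. Extend each along the interface to a path from $s^+(y-1)$ to $s^+(y)$. Averaging with weights proportional to $1/i$ gives
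$$(\Psi(y)-\Psi(y-1))^2\le C\Big(\frac1{\log d}+dw^2\Big)D_{\zeta,y},$$
where $D_{\zeta,y}$ is the part of $D_\zeta$ within $d$ rows of $y$.

These parts are disjoint for different marks. By the Cauchy–Schwarz inequality, we may take
$$\epsilon^+\le CLw^2+\frac C{\log L}\sum_{y\text{ marked}}j(y)^2 .$$
For independent uniform marks, each of the $2n$ terms has mean at most $2/n$. ∎

The same lemma holds on the left side, with a quantity $\epsilon^-$.

Next, sum the increments of $\psi$ along each row from $s^+(y)$ to $s^-(y)$. This uses at most $\mathfrak rL^2$ bonds, of which $O(L)$ are not free. Therefore
$$\Big|\frac1L\sum_y\big[\psi(s^+(y))-\psi(s^-(y))\big]\Big|\le(\mathfrak rD^1_\zeta)^{1/2}+C(D_\zeta/L)^{1/2}. \tag{4.6}$$

For $n,n'\ge1$, let $g_{n,n'}(A)$ be the average of $G$ over the marked configurations with $N$ particles, level $A$, and orders $n$ on the right and $n'$ on the left. Let $E_A^{n,n'}$ denote the corresponding average with $N-1$ particles.

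By the bijection above, adding a particle at a uniformly chosen mark $v_i$ of $h^+$ turns $E_A^{n,n'}$ into the average defining $g_{n,n'}(A+1)$. Doing so on $h^-$ gives $g_{n,n'}(A)$. Lemma 4.2 and (4.6) yield
$$|g_{n,n'}(A+1)-g_{n,n'}(A)|\le E_A^{n,n'}\Big[(\mathfrak rD^1_\zeta)^{1/2}+C\big((\epsilon^++\epsilon^-+L^{-1})D_\zeta\big)^{1/2}\Big]. \tag{4.7}$$

### 4.3. Proof of Proposition 3.3

Let $g$ and $E_A$ be the mixtures of $g_{n,n'}$ and $E_A^{n,n'}$ over $n,n'\ge1$, with weights proportional to $z_nz_{n'}$. Write $\langle\cdot\rangle$ for the average over the $KL$ levels. From (3.3), (4.3) and (4.4),
$$\sum_AE_AD^1_\zeta\le\frac{(1+o(1))\,\theta\mathscr D_1(G)}{\rho(1-\rho)K^2},\qquad\sum_AE_AD_\zeta\le\frac C{L^2}. \tag{4.8}$$
When $A$ is uniform, the marks of either profile are independent and uniform. Thus $\langle E_A(\epsilon^++\epsilon^-)\rangle\to0$. Summation by parts, (4.7), (4.8) and the Cauchy–Schwarz inequality give
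$$|\langle g(A)\varphi'(x_A)\rangle|=\Big|\sum_A\varphi(x_A)(g(A+1)-g(A))\Big|+o(1)\le\|\varphi\|_2\big(\theta\mathscr D_1(G)/\rho\big)^{1/2}+o(1).$$
So (3.4) follows from the next lemma, which accounts for the configurations with a straight side.

**Lemma 4.3.** *We have $\nu(G\varphi'(X))=\langle g(A)\varphi'(x_A)\rangle+o(1)$.*

*Proof.* We may replace $\nu$ by the law of a marked configuration. If $\mathfrak b^2/L\to\infty$, then $\mathfrak p\to1$, profiles of order $0$ have vanishing probability, and we are done. Passing to a subsequence, assume therefore that $\mathfrak b^2\le CL$. Then $\lambda\le\log L$ and $(z/z_1)^2=(\mathfrak b/\lambda^2)^2\le CL$.

The sequence $z_n$ is log-concave, and $z_{n+1}\le z_n/4$ for $n\ge2\lambda$. Hence $\{n\ge1:z_n\ge L^{-1/4}z_1\}$ is an interval $[1,n_1]$ with $n_1\le C\log L$, and orders above $n_1$ have vanishing probability. For $1\le n,n'\le n_1$, (4.8) gives
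$$\langle E_A^{n,n'}D_\zeta\rangle\le\frac{Cz^2}{L^4z_nz_{n'}}\le CL^{-5/2}. \tag{4.9}$$

We first compare different orders. Let $1\le n<n_1$, and take a uniform marked configuration of orders $(n,n')$ and level $A$. Append marks $u_{n+1}=v_{n+1}$ in a uniform row. Then repeat the following move a uniform number of times in $\{0,\dots,L-1\}$: decrease $v_1$ by one and increase $v_{n+1}$ by one. The result is uniform with orders $(n+1,n')$ and level $A$.

Each move carries one particle between two sites $s^+(y)$ of an intermediate configuration $\zeta$. At the $i$-th move, $\zeta$ has the law $E_{A-1}^{n+1,n'}$ conditioned on $v_{n+1}-u_{n+1}=i-1$. By (4.5) and (4.9),
$$\langle(g_{n+1,n'}-g_{n,n'})^2\rangle\le Cn_1L^2\langle E_A^{n+1,n'}D_\zeta\rangle\le Cn_1L^{-1/2}.$$
The same holds for $n'$. Thus $\langle(g_{n,n'}-g)^2\rangle\to0$ uniformly in $1\le n,n'\le n_1$. Conditionally on any such orders, the mean of $G\varphi'(X)$ is therefore $\langle g\varphi'\rangle+o(1)$.

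If one or both orders are $0$, the level is uniform on a residue class modulo $L$. At such a level the corresponding profile of order $1$ has $u_1=v_1$ and is also straight, so we may replace the order $0$ by $1$.

It remains to pass from a residue class to all levels. Let $[A]$ be the last level of the class not after $A$. By (4.7), the bound $\epsilon^\pm\le5n_1$, and (4.9),
$$\langle(g_{n,n'}(A)-g_{n,n'}([A]))^2\rangle\le L^2\langle(g_{n,n'}(A+1)-g_{n,n'}(A))^2\rangle\le Cn_1L^{-1/2}.$$
So the conditional mean is again $\langle g\varphi'\rangle+o(1)$. ∎

## 5. Large Volumes: Equilibrium and Interface Currents

From now on $L>w^{-5/4}$. Thus $\lambda\ge L^{1/5}$ and $\mathfrak p\to1$, and negligible means smaller than every power of $1/L$. A length is *short* if it is bounded by a fixed power of $\log L$. We first work with $\mathbf P=\mu(\,\cdot\mid\Sigma)$, under which the number of particles is not fixed.

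### 5.1. Shape of the interfaces

For a set $V$ of vertices, let $\Xi(V)$ be the sum of $\prod_cw^{|c|}$ over families of disjoint bubbles avoiding $V$. We apply the cluster expansion of [KP], with single vertices admitted as polymers of weight zero. Its hypothesis is
$$\sum_{c'\text{ meeting }c}w^{|c'|}e^{a(c')+d(c')}\le a(c),$$
and this holds with $d(c)=|c|$ and $a(c)$ equal to $Cw^4$ times the number of vertices of $c$. The conclusion is that there is a translation-invariant function $\Phi$ of connected vertex sets with
$$\log\frac{\Xi(\emptyset)}{\Xi(V)}=\sum_{Y\cap V\ne\emptyset}\Phi(Y),\qquad\sum_{Y\ni v}|\Phi(Y)|e^{\operatorname{diam}Y}\le Cw^4. \tag{5.1}$$

Put $q(\gamma)=w^{|\gamma|-L}\,\Xi(\gamma)/\Xi(\emptyset)$. By (5.1), the law of $(\gamma^-,\gamma^+)$ under $\mathbf P$ is proportional to $(1+o(1))q(\gamma^-)q(\gamma^+)$ on separated pairs. By translation invariance, these pairs carry at least half the mass of $q\otimes q$. So it suffices to estimate one interface under $q$.

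For a row $y$, let $e_y+1$ be the number of vertical edges of $\gamma$ in the row plus the number of horizontal edges on its upper border. For an interval $W$ of rows, put $e(W)=\sum_{y\in W}e_y$.

**Lemma 5.1.** *Outside an event of negligible $\mathbf P$-probability, both interfaces satisfy the following for all intervals $W$.*

1. *The number of kinks in $W$ is $2w|W|+o(\lambda)$, and the other pieces have total excess $o(\lambda)$.*
2. *$e(W)\le200w|W|+\log^2L$.*

*Proof.* (1) Let $n_W$ be the number of kinks starting in $W$, and $e'$ the total excess of the pieces that are not kinks. Since $q(\gamma)\le w^{|\gamma|-L}$, summing over pieces row by row gives, for $|t|\le1$,
$$\sum_\gamma q(\gamma)e^{tn_W+e'}\le K\exp\{2\lambda+2w|W|(e^t-1)+Cw\lambda\}.$$
Keeping only the interfaces made of $\lfloor\lambda\rfloor$ kinks of each sign, and using (5.1), we get
$$\sum_\gamma q(\gamma)\ge(C\lambda)^{-1}e^{2\lambda-Cw\lambda}.$$
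Let $\epsilon=w^{1/4}+\lambda^{-1/4}$. Markov's inequality with $t=0$ and $t=\pm\epsilon/4$ shows that deviations larger than $\epsilon\lambda$ have negligible probability.

(2) By (1), we may assume $|\gamma|-L\le3\lambda$. If (2) fails, choose $W$ maximizing $e(W)-200w|W|$, and put $d=|W|$ and $k=e(W)$. Then
$$k>200wd+\log^2L,\qquad d\le 3L/200.$$
By maximality, $e(W')\le200w|W'|$ for every interval $W'$ adjacent to $W$. In particular, $\gamma$ is straight next to $W$. The part of $\gamma$ in $W$ is a trail of $d+k$ steps, at most $k$ of which are not upward. It has at most $(3\mathrm e(1+d/k))^k$ possible shapes, and its displacement $s$ satisfies $|s|\le k$.

Call a row $y\notin W$ quiet if $\sum_{y'}e_{y'}\mathrm e^{-|y-y'|}<1/\mathrm e$. There are at least $L/2$ quiet rows. Straighten $\gamma$ in $W$, and restore the displacement by inserting a kink above each of $|s|$ chosen quiet rows, translating the intervening parts horizontally. This gives an interface $\gamma'$ with $|\gamma'|=|\gamma|-k+|s|$.

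In (5.1), the sets $Y$ that avoid $W$ and the cutting lines contribute equally for $\gamma$ and $\gamma'$. By maximality and quietness, the other sets contribute $O(w^4(d+k))$. Hence
$$q(\gamma)\le w^{k-|s|}e^{Cw^4(d+k)}q(\gamma').$$
Each $\gamma$ admits at least $\binom{\lceil L/2\rceil}{|s|}$ choices of rows. Given $\gamma'$, $W$ and the removed shape, at most $\binom{\lfloor3\lambda\rfloor}{|s|}$ choices could have been made, and each determines $\gamma$ up to translation. The ratio of these numbers is at most $(6w)^{|s|}$. The probability that (2) fails is thus at most
$$CL^2\sum_{d,k}\big(18\mathrm e\,w(1+d/k)\big)^ke^{Cw^4(d+k)}.$$
Since $wd/k\le1/200$, each term is at most $2^{-k}$. As $k>\log^2L$, the sum is negligible. ∎

By (2), every interval of $2\log^2L$ rows contains a simple row, so all pieces are short. Moreover, any two vertices $v,v'$ of $\gamma$ satisfy
$$|v_1-v_1'|\le C(w|v_2-v_2'|+\log^2L). \tag{5.2}$$

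### 5.2. Bubbles

Let $\ell=\beta^{-1/2}\log L$, and call a bubble *small* if $|c|\le\ell$. We have $\ell\to\infty$ and $C^\ell=L^{o(1)}$, while $(4w)^{\ell/5}$ is negligible. Given the interfaces, a bubble $c$ is present with probability at most $w^{|c|}$, as is seen by erasing it. So all bubbles are small outside a negligible event.

We shall create and erase bubbles one site at a time. For a small bubble $c$, list $\operatorname{int}c$ in lexicographic order as $x^c_1,\dots,x^c_{a}$, where $a=|\operatorname{int}c|$. The first $j$ sites form an initial part of each row and of each column of $\operatorname{int}c$. Their boundary therefore has at most $|c|$ edges.

Let $\xi^{c,j}$ be the configuration $\xi$ with these $j$ sites flipped. For $0\le j\le a$, put
$$r_{c,j}(\xi)=w^{|c|}\frac{\mu(\xi^{c,j})}{\mu(\xi)}\,\mathbf 1\{c\text{ is disjoint from the contours of }\xi^{c,j}\}.$$
The bound on the boundary gives $0\le r_{c,j}\le1$. Note that $r_{c,a}(\xi)$ is the indicator that $c$ is a contour of $\xi$.

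**Lemma 5.2.** *Condition on the interfaces. Let $0\le\alpha_{c,j}\le C^\ell$ be numbers indexed by small bubbles disjoint from the interfaces. Outside an event of negligible probability,*
$$\sum\alpha_{c,j}r_{c,j}\le3\sum\alpha_{c,j}w^{|c|}+L^{o(1)}.$$

*Proof.* Suppose that $c_1,\dots,c_k$ are at mutual distances greater than $3\ell$. On the event $\prod_ir_{c_i,j_i}>0$, performing all the flips is an injective map into $\Sigma$ that preserves the interfaces. Indeed, each contour of the image is either enclosed by some $c_i$ or was present before. Changing variables gives
$$\mathbf E\Big[\prod_ir_{c_i,j_i}\,\Big|\,\gamma^\pm\Big]\le\prod_iw^{|c_i|}.$$

Expand the $p$-th power of the sum and scan the $p$ indices in order. Keep a factor $r_{c,j}$ if $c$ is farther than $3\ell$ from all bubbles kept earlier, and otherwise bound it by $1$. A discarded index has at most $pL^{o(1)}$ possible values. So the $p$-th moment is at most $(\sum\alpha_{c,j}w^{|c|}+pL^{o(1)})^p$. Apply Markov's inequality with $p=\lceil\log^2L\rceil$. ∎

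For $\gamma=\gamma^\pm$, call a small bubble *close* if it is disjoint from $\gamma$ and within distance $\log^2L$ of it. Put $\alpha(c)=e^{2|c|-\operatorname{dist}(c,\gamma)}$. Lemma 5.1(2) shows that the sum of $e^{-\operatorname{dist}(v,\gamma)}$ over the vertices in an interval $W$ of rows is at most $C(|W|+\log^2L)$. Hence, outside a negligible event, for all $W$,
$$\sum_{c\text{ close, meeting }W}\ \sum_j\alpha(c)r_{c,j}\le Cw^4|W|+L^{o(1)}, \tag{5.3}$$
and also
$$\sum_{c\text{ bubble}}|c|^5=o(L^2). \tag{5.4}$$

We call $\eta\in\Sigma$ *regular* if its bubbles are small, it satisfies Lemma 5.1, (5.3) and (5.4), and the projections of its interfaces are at distance at least $2\delta L$. The last condition follows from the others when the number of particles lies in
$$\mathcal M=[10\delta L^2,\ KL-10\delta L^2].$$
Thus
$$\sum_{m\in\mathcal M}\mathbf P(\Sigma_m\setminus\Sigma^\circ)\text{ is negligible},\qquad\sum_{m\in\mathcal M}\mathbf P(\Sigma_m^\circ)\ge C^{-1}. \tag{5.5}$$
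The second statement follows from the translation invariance of $q$.

Changing a regular configuration inside a short box gives an element of $\Sigma$. To see this, cut any nearby interface at simple rows above and below the box and the bubbles touching it. The outer part remains in an interface, and every other contour created is short.

### 5.3. A stationary current at one interface

Let $\Gamma$ be an edge set in which all degrees are even. For a site $x$, let $\iota_\leftarrow,\iota_\rightarrow,\iota_\uparrow,\iota_\downarrow$ indicate whether its left, right, upper and lower sides belong to $\Gamma$. Define
$$J_x(\Gamma)=(\iota_\leftarrow-\iota_\rightarrow)\Big[w^2+\frac{1-w^2}2(\iota_\uparrow+\iota_\downarrow)\Big].$$
Up to a constant factor, this is the net current of Künsch's dynamics, symmetrized under vertical reflection. Let $\Gamma^x$ be $\Gamma$ with the four sides of $x$ toggled.

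**Lemma 5.3.** *The function $J_x$ is additive over the components of $\Gamma$, and*
$$w^{|\Gamma|}J_x(\Gamma)=-w^{|\Gamma^x|}J_x(\Gamma^x),\qquad\sum_xJ_x(\Gamma)=0.$$

*Proof.* Each product of indicators involves two edges with a common vertex. This gives additivity.

Suppose $\iota_\leftarrow\ne\iota_\rightarrow$, and let $k=\iota_\uparrow+\iota_\downarrow$. Then $|\Gamma^x|-|\Gamma|=2-2k$. The bracket takes the values $c_0=w^2$, $c_1=(1+w^2)/2$ and $c_2=1$, which satisfy $c_k=w^{2-2k}c_{2-k}$. This is the first identity.

In the sum over $x$, the linear terms cancel. At a vertex, let $u,d,l,r$ be the indicators of the edges going up, down, left and right. The quadratic terms at this vertex add up to a fixed multiple of $(u+d)(r-l)$. Since the degree is even, this product equals $r-l$, which sums to zero. ∎

The current $J$ moves every contour to the right. We now build from it a current that moves only one interface. Write $\xi^x$ for $\xi$ flipped at $x$.

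**Lemma 5.4.** *There are functions $b^\pm(\xi,x)$, defined for $\xi\in\Sigma$ and $x\in\Lambda$, bounded by $L^{o(1)}$ and vanishing unless $\operatorname{dist}(x,\gamma^\pm)\le2\log^2L$, with the following properties for regular $\xi$.*

1. *Flipping a site within short distance of $\gamma^\mp$ does not change $b^\pm(\xi,\cdot)$.*
2. *$\mu(\xi)b^\pm(\xi,x)=-\mu(\xi^x)b^\pm(\xi^x,x)$.*
3. *$\sum_xb^\pm(\xi,x)$ is negligible.*
4. *For every interval $W$ of rows,*
$$\sum_{x\in W}|b^\pm(\xi,x)|\le\frac{C|W|}L+\frac{L^{o(1)}}\lambda,\qquad\sum_{x\in W,\ x\text{ vacant}}b^\pm(\xi,x)=\frac{|W|}L+o(1).$$

*Proof.* We construct $b^+$. The function $b^-$ is obtained in the same way from $\gamma^-$ and $-J$. Write $\gamma=\gamma^+$, and say that a site *touches* a contour if one of its corners lies on it.

*Step 1: the defect has negligible mean.* For a family $\omega$ of disjoint small bubbles avoiding $\gamma$, put
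$$R(\omega)=\sum_{x\text{ touching }\gamma}J_x(\gamma\cup\omega).$$
Let $\bar R$ be its mean under the law proportional to $\prod_{c\in\omega}w^{|c|}$.

By Lemma 5.3, $-R$ is the sum of $J_x$ over the sites that do not touch $\gamma$. For each such $x$, the contributions of $\omega$ and $\omega^x$ to the mean cancel, unless $\omega^x$ has a contour that is not small. In that case $\omega$ contains a bubble with at least $\ell/5$ edges. Hence $\bar R$ is negligible.

*Step 2: a corrector.* Let bubbles die at rate $1$, and let each small bubble $c$ disjoint from $\gamma\cup\omega$ be born at rate $w^{|c|}$. This chain is reversible for the law of Step 1. Denote its generator by $\mathcal A$.

Run two copies with common clocks. Each discrepancy dies at rate $1$, and a new one can be born only if it meets an existing one. Moreover,
$$\sum_{c'\text{ meeting }c}w^{|c'|}\alpha(c')\le Cw^4\alpha(c)\le\tfrac12\alpha(c).$$
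So the expected sum of $\alpha$ over the discrepancies decays at least as $e^{-t/2}$.

By additivity of $J$, adding $c$ changes $R$ by at most $C\alpha(c)$. Therefore $\Theta=\int_0^\infty(e^{t\mathcal A}R-\bar R)\,dt$ satisfies
$$R+\mathcal A\Theta=\bar R,\qquad|\Theta(\omega\cup c)-\Theta(\omega)|\le C\alpha(c). \tag{5.6}$$

*Step 3: definition.* For a configuration $\eta$ with contour $\gamma$, let $\omega(\eta)$ consist of its small bubbles within distance $2\log^2L$ of $\gamma$. Put $\nabla_c\Theta(\eta)=\Theta(\omega(\eta)\cup c)-\Theta(\omega(\eta))$. Writing $J_x(\xi)$ for $J_x$ of the union of the contours of $\xi$, define
$$\lambda b^+(\xi,x)=\mathbf 1\{x\text{ touches }\gamma\}J_x(\xi)+\sum_{\substack{c\text{ close},\ j\ge1\\ x^c_j=x}}\Big[r_{c,j-1}(\xi)\nabla_c\Theta(\xi^{c,j-1})-r_{c,j}(\xi)\nabla_c\Theta(\xi^{c,j})\Big].$$
Terms with $r=0$ are omitted. The bound, the support and property (1) follow from this formula.

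*Step 4: verification.* A site $x$ touches $\gamma^+(\xi)$ if and only if it touches $\gamma^+(\xi^x)$, since flipping a site that does not touch an interface leaves that interface unchanged. For such sites the second term is absent, and (2) follows from Lemma 5.3. For the other sites, (2) follows from $\xi^{c,j-1}=(\xi^x)^{c,j}$, where $x=x_j^c$.

On summing over $x$, the first term gives $R(\omega(\xi))$. The second telescopes in $j$ and gives the terms of $\mathcal A\Theta(\omega(\xi))$ that involve close bubbles. The remaining terms of $\mathcal A\Theta$ are negligible by (5.6). This proves (3).

For (4), write $J_x(\xi)=J_x(\gamma)+\sum_cJ_x(c)$ at sites touching $\gamma$. By (5.3) and (5.6), the bubbles and the corrector contribute at most $Cw^4|W|+L^{o(1)}$ to $\lambda\sum_{x\in W}|b^+|$.

It remains to consider $J_x(\gamma)$. Its absolute values over $W$ sum to at most $2w^2$ times the number of vertical edges plus twice the number of horizontal edges there. By Lemma 5.1(2), this is $O(w|W|+\log^2L)$, which proves the first estimate.

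In a simple row, the only vacant site with $J_x(\gamma)\ne0$ is the one immediately to the right of $\gamma$. Each kink supplies a horizontal side to exactly one such site. By Lemma 5.1(1), the sum of $J_x(\gamma)$ over vacant sites in $W$ is therefore
$$\tfrac12n_W+O(Lw^2)+o(\lambda)=w|W|+o(\lambda).$$
This proves the second estimate. ∎

### 5.4. Proof of Proposition 3.1

Let $B^\pm(\xi)$ be the sum of $b^\pm(\xi,x)$ over vacant sites. Thus $B^\pm=1+o(1)$ on $\Sigma^\circ$. For $m\in\mathcal M$, consider the flux
$$Q_m=\sum_{\xi\in\Sigma_m^\circ}\mathbf P(\xi)B^+(\xi)=(1+o(1))\mathbf P(\Sigma_m^\circ).$$
By Lemma 5.4(2), Lemma 5.4(3) and (5.5), $Q_m-Q_{m-1}$ is negligible. By (5.5) again, some $Q_m$ is at least $1/(CL^2)$. So all the numbers $\mathbf P(\Sigma_m)$, $m\in\mathcal M$, are at least $1/(CL^2)$ and agree up to a factor $1+o(1)$.

Since $\mu(\Sigma_N)=1$, we conclude that
$$\mu(\Sigma)\le CL^2,\qquad\mu(\Sigma_m)=1+o(1)\quad\text{uniformly in }m\in\mathcal M. \tag{5.7}$$
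This gives parts (1) and (3). Regular configurations have no straight interface, by Lemma 5.1(1). Together with Section 5.2 this gives part (2). It also gives part (4), where both sides tend to zero. ∎

## 6. Large Volumes: Proof of Proposition 3.3

### 6.1. Pairing the two currents

We shrink the left side of the strip and grow the right side simultaneously. Define
$$T=\sum_{\zeta\in\Sigma^\circ_{N-1}}\mu(\zeta)\varphi(X(\zeta))\sum_{x,y\text{ vacant}}b^-(\zeta,x)\,b^+(\zeta,y)\,\big[G(\zeta+y)-G(\zeta+x)\big].$$

**Lemma 6.1.** *We have $KL\,T=-\nu(G\varphi'(X))+o(1)$.*

*Proof.* In the terms containing $G(\zeta+y)$, put $\eta=\zeta+y$. By Proposition 3.1(1) and (2), summing over regular $\eta$ instead of regular $\zeta$ causes a negligible error. By Lemma 5.4(1) and (2), the coefficient of $\mu(\eta)G(\eta)$ is
$$-B^-(\eta)\sum_{y\text{ occupied}}b^+(\eta,y)\,\varphi(X(\eta-y)).$$
Lemma 5.4(3) says that $-\sum_{y\text{ occupied}}b^+(\eta,y)=B^+(\eta)$ up to a negligible error. By Lemma 5.4(4) and (3.1), the coefficient is
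$$B^-B^+\varphi(X(\eta))-\frac{\varphi'(X(\eta))+o(1)}{2KL}.$$
The terms containing $G(\zeta+x)$ give the same expression with the opposite sign before the fraction. Subtracting proves the lemma. ∎

It remains to show that
$$|T|\le\|\varphi\|_2\big(\mathfrak r\,w^{-4}\mathscr D_1(G)\big)^{1/2}+o(1)\big(w^{-4}\mathscr D(G)\big)^{1/2}. \tag{6.1}$$
Indeed, $(KL)^2\mathfrak r\,w^{-4}=(1+o(1))\theta/\rho$, so (6.1) and Lemma 6.1 imply (3.4).

### 6.2. Reaching the gas

Fix $\zeta\in\Sigma^\circ_{N-1}$. Let $\mathcal G$, the *gas*, be the vacant cluster that winds around the torus between $\gamma^+$ and $\gamma^-$. Every other vacant cluster is enclosed by a bubble or by a piece of an interface, so its outer boundary is short.

Let $\mathcal R$ be the set of sites that lie between the interfaces on the gas side, or within distance $\log^3L$ of an interface. For $x\in\mathcal R$, let $\hat x$ be a nearest site of $\mathcal G$ in the same row. It is within short distance of $x$. Put $\hat\psi(x)=\psi(\hat x)$.

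**Lemma 6.2.** *We have*
$$\sum_{\zeta\in\Sigma_{N-1}^\circ}\mu(\zeta)\sum_{y\text{ vacant}}|b^\pm(\zeta,y)|\,|\psi(y)-\hat\psi(y)|=o(1)\big(w^{-4}\mathscr D(G)\big)^{1/2}.$$

*Proof.* Move the extra particle along its row from $y$ to $\hat y$. Steps between adjacent vacant sites pass through configurations of weight at least $w^4\mu(\zeta)$.

To cross an occupied segment between vacant sites $a\notin\mathcal G$ and $a'$, use the configurations $\zeta+a+a'-x$, with $x$ running from $a'$ to $a$. Consecutive ones differ by one jump. Both $a$ and $a'$ have an occupied neighbor, so $\mathbb I$ exceeds $\mathbb I(\zeta)$ by at most $2+2+4=8$. If $a$ is an isolated vacancy, it exceeds it by at most $-4+2+4=2$.

Call $y$ *deep* if its route meets a vacant cluster other than $\mathcal G$ with at least two sites. All weights along the route are at least $w^4\mu(\zeta)$ if $y$ is not deep, and at least $w^8\mu(\zeta)$ if it is.

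A deep site lies near a short cycle of $n\ge6$ contour edges. Flipping the inside of this cycle multiplies the weight by $w^{-n}$ and gives an element of $\Sigma_m$ with $|m-N|\le L^{o(1)}$. The cycle lies within short distance of an interface of the new configuration. By (5.7),
$$\sum_\zeta\mu(\zeta)\,\#\{y\text{ deep}:b^\pm(\zeta,y)\ne0\}\le L^{1+o(1)}\sum_{n\ge6}(4w)^n\le L^{1+o(1)}w^6 .$$

Each route is short, and a given jump belongs to the routes of at most $L^{o(1)}$ pairs $(\zeta,y)$. Lemma 5.4(4) gives $|b^\pm|\le L^{o(1)}/\lambda$ and $\sum_y|b^\pm|\le C$. By the Cauchy–Schwarz inequality, the square of the sum in the lemma is at most
$$L^{o(1)}\Big(\frac1\lambda+\frac{Lw^6}{\lambda^2w^4}\Big)w^{-4}\mathscr D(G)=L^{o(1)}\Big(\frac1\lambda+\frac1L\Big)w^{-4}\mathscr D(G).$$
Since $\lambda\ge L^{1/5}$, the lemma follows. ∎

The next lemma allows us to route currents in $\mathcal R$ as if there were no obstacles.

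**Lemma 6.3.** *There are weights $1\le\varpi_e\le L^{o(1)}$ on the bonds of $\mathcal R$ such that*
$$\sum_e\varpi_e^{-1}(\nabla_e\hat\psi)^2\le CD_\zeta .$$
*They equal $1$ on the free bonds of $\mathcal G$, and their sum over the other bonds is $o(L^2)$.*

*Proof.* Take $\varpi_e=1$ if both ends of $e=\{x,y\}$ lie in $\mathcal G$. For the other bonds, we join $\hat x$ to $\hat y$ inside $\mathcal G$.

Suppose first that $e$ is farther than $\log^3L$ from the interfaces. Then one of its ends is enclosed by an outermost bubble $c$. Since distinct contours share no vertex, the sites touching $c$ from outside form a connected subset of $\mathcal G$. This subset has at most $C|c|$ sites and contains $\hat x$ and $\hat y$. There are at most $C|c|^2$ such bonds $e$ for each $c$, and a site touches at most four bubbles. So $\varpi_e=|c|^3$ suffices.

Suppose next that $e$ is within distance $\log^3L$ of an interface. Join $\hat x$ and $\hat y$ to the interface along their rows, going around bubbles as above. Then connect the two endpoints through the sites of $\mathcal G$ that touch the interface between two nearby simple rows. By Lemma 5.1(2) the path is short, so a fixed power of $\log L$ suffices for $\varpi_e$.

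By (5.4), the bonds that are not free bonds of $\mathcal G$ have total weight at most $C\sum_c|c|^5+L^{1+o(1)}=o(L^2)$. ∎

### 6.3. Spreading the current and crossing the gas

**Lemma 6.4.** *Fix $k\ge1$, and divide the rows into $k$ intervals whose heights differ by at most one. Let $\mathfrak m$ be a signed measure on the sites within distance $2\log^2L$ of $\gamma^+$. Suppose that it has zero mass on each of the $k$ intervals, and that*
$$|\mathfrak m|(W)\le\frac{C|W|}L+\frac{L^{o(1)}}\lambda\quad\text{for every interval }W.$$
*Then $\mathfrak m(\hat\psi)^2\le(C/k+o(1))D_\zeta$. The same holds for $\gamma^-$.*

*Proof.* Fix a column at distance $\lfloor\delta L/k\rfloor$ to the right of $\gamma^+$. From each site $y$ in the support, draw a lattice approximation of the segment to a uniform site of this column in the interval of $y$. These paths have bounded slope and stay in $\mathcal R$. A bond at horizontal distance $r'$ from $y$ is used with probability at most $C/(1+r')$.

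Let $t_e$ be the sum over $y$ of $|\mathfrak m|(y)$ times the probability that the path from $y$ uses $e$. The values of $\hat\psi$ on the final column cancel, by the zero-mass assumption. By Lemma 6.3,
$$\mathfrak m(\hat\psi)^2\le\Big(\sum_et_e|\nabla_e\hat\psi|\Big)^2\le CD_\zeta\sum_e\varpi_et_e^2 .$$

Let $r(e)$ be the distance from $e$ to $\gamma^+$. By (5.2), $1+r(e)$ and $1+r'$ are comparable within a constant factor when $r(e)\ge C\log^2L$, and within a factor $L^{o(1)}$ always. The sites $y$ whose paths can use $e$ lie in $C(r(e)+\log^2L)$ consecutive rows. Therefore
$$t_e\le\frac CL+\frac{L^{o(1)}}{\lambda(1+r(e))},\qquad\sum_e\frac{t_e}{1+r(e)}\le L^{o(1)}.$$
The first bound implies
$$t_e^2\le\frac C{L^2}+\frac{L^{o(1)}\,t_e}{\lambda(1+r(e))}.$$
At most $CL^2/k$ bonds are used. Hence $\sum_e\varpi_et_e^2\le C/k+o(1)+L^{o(1)}/\lambda$. ∎

*Proof of (6.1).* Let $s^+(y)$ be the site just to the right of the last edge of $\gamma^+$ in row $y$, and let $s^-(y)$ be the site just to the left of the first edge of $\gamma^-$. Let $\upsilon^\pm$ be the uniform law on the sites $s^\pm(y)$. Let $\tilde b^\pm$ be the signed measure $b^\pm(\zeta,\cdot)/B^\pm(\zeta)$ on the vacant sites.

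Fix $k$. By Lemma 5.4(4), $\tilde b^\pm-\upsilon^\pm$ has total mass zero, and mass $o(1)$ on each of the $k$ intervals. On each interval, subtract the multiple of $\upsilon^\pm$ that makes this mass zero. Lemma 6.4 applies to the remainder. The subtracted part is $o(1)$ times a measure to which the lemma applies with one interval. Thus
$$|\tilde b^\pm(\hat\psi)-\upsilon^\pm(\hat\psi)|\le\big((C/k+o(1))D_\zeta\big)^{1/2}. \tag{6.2}$$

Next, sum the increments of $\hat\psi$ along each row from $s^+(y)$ to $s^-(y)$. At most $\mathfrak rL^2$ of the bonds used are free bonds of $\mathcal G$. Lemma 6.3 controls the others, and we obtain
$$|\upsilon^+(\hat\psi)-\upsilon^-(\hat\psi)|\le(\mathfrak rD_\zeta^1)^{1/2}+o(1)D_\zeta^{1/2}. \tag{6.3}$$

By definition,
$$T=\sum_{\zeta\in\Sigma^\circ_{N-1}}\mu(\zeta)\varphi(X(\zeta))\,B^+B^-\big[\tilde b^+(\psi)-\tilde b^-(\psi)\big],$$
and $B^+B^-=1+o(1)$. Replace $\psi$ by $\hat\psi$ using Lemma 6.2, and insert (6.2) and (6.3). By (5.7) and translation invariance,
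$$\sum_{\zeta\in\Sigma^\circ_{N-1}}\mu(\zeta)\varphi(X(\zeta))^2=\|\varphi\|_2^2+o(1).$$
The Cauchy–Schwarz inequality and (3.3) now give (6.1), with $Ck^{-1/2}+o(1)$ in place of $o(1)$. Since $k$ is arbitrary, (6.1) follows. ∎

This proves (3.4) in large volumes, and completes the proofs of Proposition 3.3 and of Theorems 2.1 and 2.2.

## References

[BL] J. Beltrán and C. Landim, Tunneling of the Kawasaki dynamics at low temperatures in two dimensions, *Ann. Inst. Henri Poincaré Probab. Stat.* 51 (2015).

[BdH] A. Bovier and F. den Hollander, *Metastability: A Potential-Theoretic Approach*, Springer, 2015.

[EK] S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.

[FMM] G. Favrin, E. Marinari and F. Martinelli, Droplet motion for the conservative 2D Ising lattice gas dynamics below the critical temperature, arXiv:cond-mat/0103197.

[FFG] R. Fernández, P. A. Ferrari and N. L. Garcia, Loss network representation of Peierls contours, *Ann. Probab.* 29 (2001).

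[GW] D. J. Gates and M. Westcott, Kinetics of polymer crystallization I, *Proc. R. Soc. Lond. A* 416 (1988).

[G] C. Godrèche, Rates for irreversible Gibbsian Ising models, arXiv:1302.5279.

[GL] B. Gois and C. Landim, Zero-temperature limit of the Kawasaki dynamics for the Ising lattice gas in a large two-dimensional torus, *Ann. Probab.* 43 (2015), 2151–2203.

[K1] S. Kim, Metastable hierarchy in abstract low-temperature lattice models: an application to Kawasaki dynamics for Ising lattice gas with macroscopic number of particles, arXiv:2405.08488.

[K2] S. Kim, Metastable hierarchy in abstract low-temperature lattice models, arXiv:2502.00073.

[KV] C. Kipnis and S. R. S. Varadhan, Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions, *Comm. Math. Phys.* 104 (1986).

[KP] R. Kotecký and D. Preiss, Cluster expansion for abstract polymer models, *Comm. Math. Phys.* 103 (1986).

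[Kü] H. Künsch, Non reversible stationary measures for infinite interacting particle systems, *Z. Wahrsch. Verw. Gebiete* 66 (1984).

[LMS] C. Landim, D. Marcondes and I. Seo, A resolvent approach to metastability, *J. Eur. Math. Soc.* 27 (2025).

[LJ] S. Lifson and J. L. Jackson, On the self-diffusion of ions in a polyelectrolyte solution, *J. Chem. Phys.* 36 (1962).

[M] U. Mosco, Composite media and asymptotic Dirichlet forms, *J. Funct. Anal.* 123 (1994).

[OV] E. Olivieri and M. E. Vares, *Large Deviations and Metastability*, Cambridge University Press, 2005.
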